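\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\title[A one-norm proof for Kuramoto-Sivashinsky]
{A one-norm proof of existence and analyticity for the Kuramoto-Sivashinsky equation with singular data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calPM}{\mathcal{PM}}

\begin{document}

\begin{abstract}
Ambrose, Lopes Filho and Nussenzveig Lopes showed that the periodic Kuramoto-Sivashinsky equation can be solved for
small data in the Wiener space of order $-1$ or in certain pseudomeasure spaces, and that the solutions gain regularity
and are analytic at positive times. We give a short, self-contained proof of all of these results. It consists of one
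contraction argument, in one norm, and rests on an estimate for a scalar integral. The gain of regularity and the
analyticity are then read off from a pointwise bound on the Fourier coefficients. The proof applies in every
dimension, and to a wider range of pseudomeasure spaces.
\end{abstract}

\maketitle

\section{Introduction}

We study the Kuramoto-Sivashinsky equation
\begin{equation}\label{KS}
\phi_{t}+\frac{1}{2}|\nabla\phi|^{2}+\Delta^{2}\phi+\Delta\phi=0
\end{equation}
for a real unknown $\phi$ on the torus $\mathbb{T}^{n}$ with periods $L_{1},\ldots,L_{n}>0,$ subject to
\begin{equation}\label{data}
\phi(0,\cdot)=\phi_{0}.
\end{equation}
The equation comes from the work of Kuramoto and Tsuzuki on reaction-diffusion systems \cite{KT} and that of
Sivashinsky on flames \cite{Siv}. Regular data give global solutions when $n=1;$ see for instance Tadmor \cite{Tad}.
When $n=2,$ global solutions were found on thin domains by Sell and Taboada \cite{ST}, and for small data on tori
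without growing modes by Ambrose and Mazzucato \cite{AM}.

Our concern is with data which are only distributions. Biagioni and Gramchev used weighted Gevrey-type spaces to treat
data in Sobolev spaces of negative order \cite{BG}. Biswas and Swanson worked on $\mathbb{R}^{n}$ with $L^{p}$
conditions on the Fourier transform \cite{BS}, and Miao and Yuan took pseudomeasure data in dimensions four to six
\cite{MY}. The results we reprove are those of Ambrose, Lopes Filho and Nussenzveig Lopes \cite{ALN}. They take data
which are small in $Y^{-1},$ for any $n,$ or in $PM^{n-1-p},$ for $n\in\{1,2\}$ and $0<p<1/2$ (the spaces are defined
in Section \ref{prelim}). They obtain solutions in $\calY^{-1}\cap\calX^{3}$ and in $\calPM^{n-1-p}\cap\calX^{2+p},$
respectively, with radius of analyticity at least $\max\{at^{1/4},bt\}.$ These solutions are global if every $L_{i}$
is less than $2\pi.$

The proof in \cite{ALN} follows the two-norm method, which Bae \cite{Bae} applied to the Navier-Stokes solutions of
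Lei and Lin \cite{LL}. A norm with a supremum in time is paired with a higher norm which is integrated in time. Two
norms and three classes of data lead to six bilinear estimates, and analyticity is reached by a second fixed point
argument with exponential weights. A later paper of the same authors \cite{ALN2} compares this with the one-norm
method of Duchon and Robert \cite{DR}, also used in \cite{AM}, which works in the Wiener algebra with weight
$e^{\alpha t|k|}.$ As they explain, that method relies on the algebra property, and so does not reach data of negative
order.

We show that one norm is enough if the weight is $e^{g(t)|k|}$ with $g(t)=at^{1/4}+bt.$ That is, we look directly for
a solution satisfying
\begin{equation}\label{ansatz}
|\hat{\phi}(t,k)|\leq h(k)\,e^{-g(t)|k|},\qquad k\neq0,
\end{equation}
where the sequence $h$ lies in the same space as the data. When modes $j$ and $\ell$ interact to produce $k=j+\ell,$
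the weights leave a factor $e^{-g(s)(|j|+|\ell|-|k|)}$ in the Duhamel integral. It is customary to bound this factor
by $1,$ as is done in \cite{ALN}. The integral then gains only $|k|^{-4},$ which is of no help when $j$ and $\ell$
are large and $k$ is small. We keep the factor, and the integral gains $(|j|+|\ell|)^{-4}.$ This makes the second
norm unnecessary. Both the finiteness of that norm and the analyticity follow at once from \eqref{ansatz}.

The other ingredients are known. Exponential Fourier weights were used for analyticity by Foias and Temam \cite{FT},
and norms which take the supremum in time mode by mode appear in \cite{DR}. The two rates $t^{1/4}$ and $t$ are those
of \cite{ALN}. Closing a pointwise Fourier bound by a convolution inequality is the approach of Le Jan and Sznitman to
the Navier-Stokes equations \cite{LS}; see also \cite{Bh,CK}. Lemari\'{e}-Rieusset inserted the factor
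$e^{-\sqrt{t}|\xi|}$ in such bounds to prove analyticity \cite{LR}, and \eqref{ansatz} is a fourth-order version of
his bound.

Section \ref{prelim} fixes the notation and the norm. The scalar integral is estimated in Section \ref{linear}, and
the solution is constructed in Section \ref{construction}. In Section \ref{analytic} we deduce the main results,
Theorems \ref{mainY} and \ref{mainPM}. Together they contain all five theorems of \cite{ALN} (Theorems 2, 6, 7, 10
and 11 in the arXiv version). Section \ref{remarks} comments on the weight and on critical spaces.

\section{Preliminaries}\label{prelim}

For $k\in\Z^{n}$ let $\xi_{k}=(2\pi k_{1}/L_{1},\ldots,2\pi k_{n}/L_{n}),$ and write
$f=\sum_{k}\hat{f}(k)e^{i\xi_{k}\cdot x}.$ We have $|\xi_{k}|\leq\Lambda|k|$ with $\Lambda=\max_{i}2\pi/L_{i}.$ The
operator $\Delta^{2}+\Delta$ has symbol
\[
\sigma(k)=|\xi_{k}|^{4}-|\xi_{k}|^{2},
\]
which is comparable to $|k|^{4}$ for large $|k|.$ We put $\Z^{n}_{*}=\Z^{n}\setminus\{0\}$ and $\PP f=f-\hat{f}(0).$

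The spaces of \cite{ALN} are needed only for distributions of mean zero, which we identify with sequences on
$\Z^{n}_{*}.$ With $k$ ranging over $\Z^{n}_{*},$ and with $I$ the time interval, their norms are
\begin{align*}
\|f\|_{Y^{m}}&=\sum_{k}|k|^{m}|\hat{f}(k)|, &
\|u\|_{\calY^{m}}&=\sum_{k}|k|^{m}\sup_{t\in I}|\hat{u}(t,k)|,\\
\|f\|_{PM^{m}}&=\sup_{k}|k|^{m}|\hat{f}(k)|, &
\|u\|_{\calPM^{m}}&=\sup_{k}|k|^{m}\sup_{t\in I}|\hat{u}(t,k)|,
\end{align*}
and
\[
\|u\|_{\calX^{m}}=\sum_{k}|k|^{m}\int_{I}|\hat{u}(t,k)|\,dt.
\]
As in \cite{ALN}, we say that $f$ has radius of analyticity at least $R>0$ if $\hat{f}(k)=O(e^{-\rho|k|})$ for each
$\rho<R.$ The Fourier series is then holomorphic for $|\operatorname{Im}\theta|<R$ in the angles
$\theta_{i}=2\pi x_{i}/L_{i}.$

Throughout the paper we fix an arbitrary $a>0,$ and we fix $I$ and $b$ according to one of the following cases.

\smallskip
\noindent\emph{Case A.} Every $L_{i}$ is less than $2\pi,$ and $I=[0,\infty).$ Then $\sigma$ is positive on
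$\Z^{n}_{*},$ so $\sigma(k)>M_{2}|k|^{4}$ on $\Z^{n}_{*}$ for some $M_{2}>0.$ We allow any such $M_{2}$ and any
$b\in[0,M_{2}].$

\smallskip
\noindent\emph{Case B.} The $L_{i}$ are arbitrary, and $I=[0,T]$ with $0<T<\infty.$ We allow any $b\geq0.$

\smallskip
Constants, including the threshold $\varepsilon$ for the data, may depend on these choices and on the space of data.
The function $g(t)=at^{1/4}+bt$ satisfies
\begin{equation}\label{subadd}
g(t)\leq g(t-s)+g(s),\qquad 0\leq s\leq t,
\end{equation}
and the substitution $t=r^{4}$ gives
\begin{equation}\label{gamma}
\int_{0}^{\infty}e^{-\lambda t^{1/4}}\,dt=\frac{24}{\lambda^{4}},\qquad\lambda>0.
\end{equation}

A mild solution of \eqref{KS}, \eqref{data} is a solution of the Duhamel equation
$\phi=S\phi_{0}-\frac{1}{2}B(\phi,\phi),$ where $\widehat{S\phi_{0}}(t,k)=e^{-t\sigma(k)}\hat{\phi}_{0}(k)$ and
\begin{equation}\label{B}
\widehat{B(u,v)}(t,k)=-\int_{0}^{t}e^{-(t-s)\sigma(k)}
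\sum_{j+\ell=k}(\xi_{j}\cdot\xi_{\ell})\,\hat{u}(s,j)\,\hat{v}(s,\ell)\,ds.
\end{equation}
Since $\xi_{0}=0,$ the indices $j$ and $\ell$ will always be taken in $\Z^{n}_{*}.$ In terms of $\psi=\PP\phi$ and
$\psi_{0}=\PP\phi_{0},$ the Duhamel equation is therefore equivalent to the pair
\begin{equation}\label{mild}
\psi=S\psi_{0}-\tfrac{1}{2}\PP B(\psi,\psi),\qquad
\hat{\phi}(t,0)=\hat{\phi}_{0}(0)-\tfrac{1}{2}\widehat{B(\psi,\psi)}(t,0).
\end{equation}

Finally we define the norm in which we work. Let $E$ be $Y^{-1}$ or $PM^{m}.$ For a family $u$ of continuous functions
$\hat{u}(\cdot,k)$ on $I,$ indexed by $k\in\Z^{n}_{*},$ set
\[
u^{*}(k)=\sup_{t\in I}e^{g(t)|k|}|\hat{u}(t,k)|,\qquad \|u\|_{\calE}=\|u^{*}\|_{E}.
\]
The space $\calE$ on which this norm is finite is complete, since it is isometric to an $\ell^{1}$ or $\ell^{\infty}$
sum of copies of the space of bounded continuous functions on $I.$

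\section{Existence of solutions with data in $Y^{-1}$ or in pseudomeasure spaces}\label{existence}

\subsection{Linear estimates}\label{linear}

The first inequality of the next lemma is the usual weighted bound for the semigroup (compare \cite[Lemma 8]{ALN}).
The second is the gain described in the introduction.

\begin{lemma}\label{key}
There is a constant $K$ such that, for all $t\in I$ and $k\in\Z^{n},$
\begin{equation}\label{semigroup}
e^{g(t)|k|-t\sigma(k)}\leq Ke^{-at^{1/4}|k|},
\end{equation}
and, for every positive number $N\geq|k|,$
\begin{equation}\label{duhamel}
\int_{0}^{t}e^{g(t)|k|-(t-s)\sigma(k)-g(s)N}\,ds\leq\frac{48K}{a^{4}N^{4}}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\sigma(k)$ is comparable to $|k|^{4}$ for large $|k|,$ there are $\delta>0$ and $\gamma\geq0$ with
\[
\sigma(k)-b|k|\geq\delta|k|^{4}-\gamma,\qquad k\in\Z^{n}.
\]
In Case A the left side is positive for every $k\neq0,$ so after decreasing $\delta$ we may take $\gamma=0.$ Thus in
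both cases $\gamma t$ is bounded on $I.$ With $z=t^{1/4}|k|,$ we have
\[
g(t)|k|-t\sigma(k)+at^{1/4}|k|\leq 2az-\delta z^{4}+\gamma t.
\]
The right side is bounded above, which proves \eqref{semigroup}.

Now use \eqref{subadd}, then \eqref{semigroup} at time $t-s,$ and recall that $N-|k|\geq0.$ The integrand of
\eqref{duhamel} is at most
\begin{align*}
e^{g(t-s)|k|-(t-s)\sigma(k)}\,e^{-g(s)(N-|k|)}
&\leq Ke^{-a(t-s)^{1/4}|k|}\,e^{-as^{1/4}(N-|k|)}\\
&\leq Ke^{-aN\min\{s,\,t-s\}^{1/4}}.
\end{align*}
By \eqref{gamma}, each half of $[0,t]$ contributes at most $24K/(aN)^{4}.$
\end{proof}

\subsection{Existence of solutions in $\calE$}\label{construction}

We treat all of the spaces of data together.

\begin{theorem}\label{exist}
Let $n\geq1,$ and let $E$ be either $Y^{-1},$ or $PM^{m}$ with $m>\max\{n-2,-\frac{1}{2}\}.$ There is $\varepsilon>0$
such that, whenever $\|\PP\phi_{0}\|_{E}<\varepsilon,$ problem \eqref{KS}, \eqref{data} has a mild solution $\phi$ on
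$I$ with $\|\PP\phi\|_{\calE}\leq2K\|\PP\phi_{0}\|_{E}.$
\end{theorem}

\begin{proof}
By \eqref{semigroup}, $\|S\psi_{0}\|_{\calE}\leq K\|\psi_{0}\|_{E}.$ To estimate $B,$ let $u$ and $v$ have norm $1$ in
$\calE.$ If $j+\ell=k,$ then $N=|j|+|\ell|$ satisfies $N\geq|k|$ and $N^{4}\geq|j|^{2}|\ell|^{2},$ and
\[
|(\xi_{j}\cdot\xi_{\ell})\,\hat{u}(s,j)\,\hat{v}(s,\ell)|
\leq\Lambda^{2}|j||\ell|\,u^{*}(j)\,v^{*}(\ell)\,e^{-g(s)N}.
\]
Applying \eqref{duhamel} to each term of \eqref{B}, we obtain for all $t\in I$ and $k\in\Z^{n}$
\begin{equation}\label{conv}
e^{g(t)|k|}\,|\widehat{B(u,v)}(t,k)|\leq\frac{48K\Lambda^{2}}{a^{4}}\,w(k),\qquad
w(k)=\sum_{j+\ell=k}\frac{u^{*}(j)}{|j|}\,\frac{v^{*}(\ell)}{|\ell|}.
\end{equation}

We claim that $w(0)+\|w\|_{E}\leq C,$ with $C$ independent of $u$ and $v.$ If $E=Y^{-1},$ this holds because
$\sum_{k\in\Z^{n}}w(k)=\|u\|_{\calE}\|v\|_{\calE}=1.$ If $E=PM^{m},$ then $u^{*}(j)\leq|j|^{-m}$ and
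$v^{*}(\ell)\leq|\ell|^{-m},$ so by symmetry
\begin{equation}\label{half}
w(k)\leq2\sum_{j+\ell=k,\ |j|\leq|\ell|}|j|^{-1-m}|\ell|^{-1-m}.
\end{equation}
When $m\leq0$ we have $n=1$ and $m>-\frac12,$ so $w(k)\leq2\sum_{j}|j|^{-2-2m}<\infty.$ This suffices, since
$|k|^{m}\leq1$ for $k\neq0.$ When $m>0$ we use $|\ell|^{-1}\leq|j|^{-1}$ and $|\ell|\geq\max\{1,|k|/2\}$ in
\eqref{half}, and get
\[
w(k)\leq2\max\{1,|k|/2\}^{-m}\sum_{j}|j|^{-2-m}.
\]
The last series converges because $2+m>n,$ and the claim is proved.

These bounds were obtained with absolute values inside the sum and the integral. Hence for each $k\in\Z^{n},$
including $k=0,$ the integrand of \eqref{B} is integrable and $\widehat{B(u,v)}(\cdot,k)$ is continuous. By
\eqref{conv} and bilinearity, there is $\eta>0$ such that
\[
\|\PP B(u,v)\|_{\calE}\leq\eta\|u\|_{\calE}\|v\|_{\calE},\qquad u,v\in\calE.
\]

Take $\varepsilon=1/(2K\eta)$ and $r=2K\|\psi_{0}\|_{E},$ so that $\eta r<1.$ The map
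$u\mapsto S\psi_{0}-\frac{1}{2}\PP B(u,u)$ sends the ball $\|u\|_{\calE}\leq r$ into itself, because
$r/2+\eta r^{2}/2\leq r.$ It has Lipschitz constant at most $\eta r$ there, because $B(u,u)-B(v,v)=B(u-v,u+v).$ Its
fixed point $\psi$ solves the first equation of \eqref{mild}, and is real since the iterates starting from $0$ are
real. The second equation of \eqref{mild} then defines the mean of $\phi.$
\end{proof}

\section{Analyticity and gain of regularity}\label{analytic}

Let $\phi$ be the solution from Theorem \ref{exist}, and let $\psi=\PP\phi.$ Then $\psi^{*}\in E$ and
\begin{equation}\label{pointwise}
|\hat{\psi}(t,k)|\leq\psi^{*}(k)\,e^{-(at^{1/4}+bt)|k|},\qquad t\in I,\quad k\in\Z^{n}_{*}.
\end{equation}
Sequences in $E$ grow at most polynomially. So for $t>0$ the radius of analyticity of $\phi(t,\cdot)$ is at least
$at^{1/4}+bt.$ Also, by dominated convergence, $\phi(t,\cdot)\to\phi_{0}$ as a distribution when $t\to0.$

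Next, \eqref{pointwise} and \eqref{gamma} give
\[
\sup_{t\in I}|\hat{\psi}(t,k)|\leq\psi^{*}(k),\qquad
\int_{I}|\hat{\psi}(t,k)|\,dt\leq\frac{24}{a^{4}}\,\frac{\psi^{*}(k)}{|k|^{4}}.
\]
If $E=Y^{-1},$ the first inequality puts $\psi$ in $\calY^{-1}$ and the second puts it in $\calX^{3}.$ If $E=PM^{m},$
the first puts $\psi$ in $\calPM^{m},$ and the second puts it in $\calX^{q}$ whenever $\sum_{k\neq0}|k|^{q-4-m}$
converges, that is, for $q<m+4-n.$ For $m=n-1-p$ and $q=2+p,$ this condition is exactly $p<1/2.$

This proves the following two theorems. Both hold for every $a>0,$ with $I=[0,\infty)$ and $0\leq b\leq M_{2}$ in
Case A, and with $I=[0,T]$ and $b\geq0$ in Case B.

\begin{theorem}\label{mainY}
In every dimension $n\geq1$ there is $\varepsilon>0$ with the following property. If
$\|\PP\phi_{0}\|_{Y^{-1}}<\varepsilon,$ then \eqref{KS}, \eqref{data} has a mild solution $\phi$ on $I$ with
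$\PP\phi\in\calY^{-1}\cap\calX^{3}.$ At each positive $t\in I$ the solution is analytic, with radius at least
$at^{1/4}+bt\geq\max\{at^{1/4},bt\}.$
\end{theorem}

\begin{theorem}\label{mainPM}
For $n\geq1$ and $m>\max\{n-2,-\frac{1}{2}\}$ there is $\varepsilon>0$ with the following property. If
$\|\PP\phi_{0}\|_{PM^{m}}<\varepsilon,$ then \eqref{KS}, \eqref{data} has a mild solution $\phi$ on $I$ with
$\PP\phi\in\calPM^{m}\cap\calX^{q}$ for all $q<m+4-n.$ At each positive $t\in I$ the solution is analytic, with radius
at least $at^{1/4}+bt\geq\max\{at^{1/4},bt\}.$ In particular, for $0<p<1/2$ one may take $m=n-1-p,$ and then
$\PP\phi\in\calPM^{n-1-p}\cap\calX^{2+p}.$
\end{theorem}

\section{Concluding remarks}\label{remarks}

The term $at^{1/4}$ in the weight is what allows a single norm to handle singular data. With the linear weight
$g(t)=\alpha t$ of \cite{DR,AM,ALN2}, the integral in \eqref{duhamel} at $k=0$ equals
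$(1-e^{-\alpha tN})/(\alpha N).$ It gains one power of $N,$ whereas \eqref{conv} uses four. The term $bt$ plays no
part in existence, and is carried along only to give linear growth of the radius.

As observed in \cite{ALN}, the scaling-critical spaces in these two families are $Y^{-2}$ and $PM^{n-2}.$ For
$n\geq2,$ Theorem \ref{mainPM} covers every subcritical pseudomeasure space. In two dimensions it allows all $m>0,$
while \cite{ALN} has $1/2<m<1.$ For $n\geq3$ the critical value $m=n-2$ can be included as well, by a lattice version
of the convolution bound for powers used in \cite{LS,CK}. Indeed, \eqref{half} then gives
$w(0)\leq2\sum_{j}|j|^{2-2n}<\infty$ and, for $k\neq0,$
\[
w(k)\leq2\left(\frac{|k|}{2}\right)^{1-n}\sum_{|j|\leq|k|}|j|^{1-n}+2\sum_{|j|>|k|}|j|^{2-2n}\leq C|k|^{2-n},
\]
and the rest of the proof is unchanged. We make no claim for $Y^{-2},$ nor for $PM^{n-2}$ when $n\leq2.$

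\end{document}
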